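# The leafwise Hodge theorem beyond Riemannian foliations, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smooth leafwise Hodge decomposition is known for Riemannian foliations of bounded geometry with a bundle-like metric. We prove it for arbitrary foliations of bounded geometry with a leafwise spectral gap, up to a sharp Sobolev exponent. Under the gap hypothesis, the Hodge theorem holds on every Sobolev space if and only if the linear holonomy grows subexponentially. With no gap hypothesis, an oriented codimension-one foliation of a closed manifold satisfies it on every Sobolev space if and only if the foliation is Riemannian. This equivalence fails in every higher codimension. We also strengthen the Riemannian theorem itself.

## 1. Introduction

### 1.1 Setting

Let $\mathcal F$ be a smooth foliation of positive dimension and codimension $q\ge1$ on a Riemannian manifold $(M,g)$, with volume $\mu$. Let $N=TM/T\mathcal F\cong T\mathcal F^\perp$. Let $E$ be a Hermitian bundle with a flat connection along the leaves, not necessarily unitary.

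We always assume **bounded geometry**. This means that there are foliated charts $(x,y)$ onto a product of two balls of radius 2, with plaques $x=\mathrm{const}$, and leafwise parallel frames of $E$ over them, such that:

- the charts have bounded multiplicity, and the products of unit balls cover $M$;
- the two metrics, their inverses, and the changes of charts and frames are bounded with all derivatives, uniformly over the atlas.

This is automatic if $M$ is closed. It also holds for Riemannian foliations of bounded geometry in the sense of [AKL1, §5]. An object is called **uniform** if its coefficients satisfy such bounds. Both $M$ and the leaves are complete and of bounded geometry.

Let $d$ be the leafwise differential on $\Lambda T^*\mathcal F\otimes E$, and let $\delta$ be its formal adjoint with respect to $\mu$. Put $D=d+\delta$ and $\Delta=D^2$. These are essentially self-adjoint, and $e^{itD}$ preserves $C_c^\infty$ [Ch]. Let $\Pi,P_d,P_\delta$ be the orthogonal projections of $L^2$ onto $\ker\Delta$, $\overline{\operatorname{im}d}$ and $\overline{\operatorname{im}\delta}$. Set $e^{-\infty\Delta}=\Pi$.

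We write $H^s$ for the Sobolev spaces of $M$, which form a complex interpolation scale. Their norms and operator norms are written $\|\cdot\|_s$, with $\|\cdot\|=\|\cdot\|_0$. For $s\ge0$, consider the following property.

> $(\mathrm H_s)$ The projections $\Pi,P_d,P_\delta$ are bounded on $H^s$, and $(t,\alpha)\mapsto e^{-t\Delta}\alpha$ is continuous $[0,\infty]\times H^s\to H^s$.

We say that $(\mathrm H)$ holds if $(\mathrm H_s)$ holds for all $s\ge0$. Since
$$P_d(1-e^{-t\Delta})\alpha=d\delta\int_0^te^{-\tau\Delta}\alpha\,d\tau, \tag{1}$$
and similarly for $P_\delta$, property $(\mathrm H)$ gives the topological decomposition
$$H^\infty=(\ker\Delta\cap H^\infty)\oplus\overline{dH^\infty}\oplus\overline{\delta H^\infty}. \tag{2}$$
It also gives continuity of the heat flow on $[0,\infty]\times H^\infty$.

### 1.2 Previous results

Álvarez López and Kordyukov [AK] proved $(\mathrm H)$ for Riemannian foliations of closed manifolds with a bundle-like metric. Sanguiao [S] extended (2), and the continuity of the heat flow, to Riemannian foliations of bounded geometry. Álvarez López, Kordyukov and Leichtnam [AKL1, Theorems 7.3 and 7.5, §11] reproved this and extended it to $d+z\theta\wedge$, where $z\in\mathbb C$ and $\theta$ is a uniform closed real form vanishing on $T\mathcal F^\perp$. The later works [I, AKL2] also treat the smooth Hodge theorem only for Riemannian foliations.

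Deninger and Singhof [DS] gave a non-Riemannian counterexample to (2). Ledrappier [L] and Kanai [Ka] obtained related regularity results for special non-Riemannian foliations. The authors of [AK] express the hope that the heat flow behaves well for more general foliations, but found no non-Riemannian foliation to which their method applies. I know of no earlier general criterion for $(\mathrm H)$ outside the Riemannian class, and of no converse.

### 1.3 New results

For a leafwise path $\gamma$, let $h_\gamma$ be its linear holonomy on $N$. Define
$$\mathfrak h(R)=\sup_{\operatorname{length}\gamma\le R}\|h_\gamma\|,\qquad a=\lim_{R\to\infty}\frac{\log\mathfrak h(R)}R\in[0,\infty).$$
The limit exists by submultiplicativity.

**Theorem A (arbitrary foliations).**

1. Suppose that in degree $r$ the $L^2$ spectrum of $\Delta$ lies in $\{0\}\cup[\lambda^2,\infty)$, with $\lambda>0$. If $s\ge0$ and $as<\lambda$, then $(\mathrm H_s)$ holds in degree $r$, and for every $\varepsilon>0$,
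$$\|e^{-t\Delta}-\Pi\|_s\le C\,e^{-(\lambda^2-a^2s^2-\varepsilon)t}.$$
Every $\alpha\in H^s$ of degree $r$ equals $\Pi\alpha+d\beta+\delta\beta'$ with $\beta,\beta',d\beta,\delta\beta'\in H^s$.
2. Let $E$ be trivial. If $\sup_t\|e^{-t\Delta}\|_k<\infty$ on functions for infinitely many integers $k\ge0$, then $a=0$.

In particular, if $E$ is trivial and there is a spectral gap in every degree, then **$(\mathrm H)$ holds if and only if $a=0$.**

A connection on $E$ extending the leafwise one is *basic* if its curvature vanishes whenever one argument is tangent to $\mathcal F$.

**Theorem B (Riemannian foliations).** Suppose that $N$ has a holonomy-invariant metric $g_N$ which is uniform, with uniform inverse. Suppose that $E$ has a uniform basic connection. Then $(\mathrm H)$ holds, and
$$\|(D-z)^{-1}\|_s\le C_s\frac{|z|^s}{|\operatorname{Im}z|^{s+1}}\qquad(s\ge0,\ z\notin\mathbb R). \tag{3}$$

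Here $g$ need not be bundle-like. The Hodge theorems of [S, AKL1] are the cases $E=\mathbb C$ and $E=\Lambda N^*$, twisted by $z\theta$. Theorem B allows a twist by any uniform complex 1-form whose exterior derivative is basic.

**Theorem C (converse).** Let $M$ be closed and connected, $T\mathcal F$ orientable and $E$ trivial.

1. If $\sup_t\|e^{-t\Delta}\|_k<\infty$ for every integer $k\ge0$, then $\mathcal F$ has a smooth positive holonomy-invariant transverse density.
2. Suppose that $q=1$, or more generally that $\mathcal F$ is transversely conformal. Then the following are equivalent: **$\mathcal F$ is Riemannian; $(\mathrm H)$ holds for some metric; $(\mathrm H)$ holds for every metric.**
3. Let $q=1$ and $N$ be orientable. Assume only that $e^{-t\Delta}\alpha$ converges in $C^\infty$ as $t\to\infty$, for each smooth $\alpha$. If $\mathcal F$ has a non-dense leaf or an invariant transverse measure, then it is Riemannian.

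**Theorem D (examples and sharpness).** Let $E$ be trivial.

1. There is a non-Riemannian foliation of a closed 6-manifold by surfaces which, for every metric, has a spectral gap and satisfies $(\mathrm H)$.
2. For every $q\ge2$, there is a non-Riemannian flow on $\mathbb T^{q+1}$ satisfying $(\mathrm H)$ for some metric.
3. For every $a>0$, there is a foliation with exponent $a$ and with $\lambda=1/2$ in degree zero such that, on functions,
$$\|e^{-t\Delta}-\Pi\|_k\ge c_k\,t^{-2}e^{-(\lambda^2-a^2k^2)t}\qquad(t\ge1,\ k=0,1,\dots).$$
Thus the threshold and the exponential rate in Theorem A are optimal.

Two questions remain open here. One is to characterize $(\mathrm H)$ when $q\ge2$ and there is no gap. The other is whether C(3) extends to minimal foliations without an invariant measure.

## 2. Transverse derivatives

Put $W_j=\Lambda T^*\mathcal F\otimes(N^*)^{\otimes j}\otimes E$. The frames $dx^b$ of $N^*$ have transition matrices that are locally constant along plaques. Hence $d,\delta,D$ act on every $W_j$, componentwise in these frames.

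Choose uniform connections on $E$ and $N^*$ extending their leafwise connections. In a chart, let $\sum_b\Gamma_b\,dx^b$ be the connection form on $(N^*)^{\otimes j}\otimes E$. Let $X_b$ be the lift of $\partial/\partial x^b$ to $T\mathcal F^\perp$. Its local flow preserves $\mathcal F$, so its Lie derivative $L_b$ acts on leafwise forms and commutes with $d$. Define
$$T=\sum_b dx^b\otimes(L_b+\Gamma_b):C^\infty(W_j)\to C^\infty(W_{j+1}).$$
This is independent of the chart, because $L_{fX}=fL_X$ on leafwise forms when $f=f(x)$.

Let $\mathcal D(m,j)$ denote the uniform differential operators of order at most $m$ with at most $j$ derivatives in $x$ in each term. Put $\mathcal D(m,-1)=0$.

Each $L_b+\Gamma_b$ has scalar principal symbol, and equals $\partial/\partial x^b$ plus a leafwise operator. Thus $TD-DT\in\mathcal D(1,0)$, and
$$T^jD^l-D^lT^j\in\mathcal D(j+l-1,j-1). \tag{4}$$
For $\alpha\in H^\infty(W_0)$, put
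$$[\alpha]_{m,j}=\sum_{j'\le j,\ j'+l\le m}\|T^{j'}D^l\alpha\|.$$

**Lemma 1.** If $P\in\mathcal D(m,j)$ and $j\le m$, then $\|P\alpha\|\le C[\alpha]_{m,j}$. In particular, $[\cdot]_{k,k}$ is equivalent to $\|\cdot\|_k$.

*Proof.* Apply the interior elliptic estimate on plaques, integrate in $x$ and sum over the charts. For $Q\in\mathcal D(m,0)$ on any $W_j$, this gives
$$\|Q\beta\|\le C\sum_{l\le m}\|D^l\beta\|.$$
This settles $j=0$. For $j>0$, a partition of unity gives $P=QT^j+P'$ with $Q\in\mathcal D(m-j,0)$ and $P'\in\mathcal D(m,j-1)$. Then $\|QT^j\alpha\|\le C\sum_{l\le m-j}\|D^lT^j\alpha\|$. Conclude by (4) and induction on $j$. ∎

## 3. Growth of the wave group

Sobolev estimates for functions of leafwise operators go back to Roe [R] and Kordyukov [Ko]; see also [AKL1, Proposition 7.1]. We need the precise exponent.

**Proposition 2.** If $s\ge0$ and $\omega>as$, then $\|e^{itD}\|_s\le Ce^{\omega|t|}$.

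*Proof.* Choose $v>0$ so that $R$-balls in the universal covers of the leaves have volume at most $Ce^{vR}$. Fix an integer $k$ and put $\kappa=ak+v$.

*Step 1: an adapted metric.* Let $j\le k$. For a point $z_0$ of a leaf $L$, with lift $\tilde z_0$ in the universal cover $\tilde L$, define a metric on $(N^*_{z_0})^{\otimes j}$ by
$$|u|_G^2=\int_{\tilde L}|h_{\tilde z_0,z}u|^2e^{-2\kappa\operatorname{dist}(\tilde z_0,z)}\,dz.$$
Here $h_{\tilde z_0,z}$ is holonomy transport. Since $2\kappa>2aj+v$, this metric is uniformly equivalent to the original one. It is Borel on $M$, being a fibre integral over the monodromy groupoid.

In a parallel frame along a plaque, its matrix has the form
$$G(y)=\int_{\tilde L}G_z\,e^{-2\kappa\operatorname{dist}(y,z)}\,dz,$$
where the $G_z$ are positive matrices independent of $y$. Hence $G$ is Lipschitz along plaques. With $c(\xi)=\xi\wedge-\iota_\xi$, we have almost everywhere
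$$[D,G]=-2\kappa\int_{\tilde L}c\big(d_y\operatorname{dist}(y,z)\big)\otimes G_z\,e^{-2\kappa\operatorname{dist}(y,z)}\,dz.$$
As $\|c(\xi)\|=|\xi|$ and $G_z>0$, it follows that $|\langle[D,G]\beta,\beta\rangle|\le2\kappa\langle G\beta,\beta\rangle$ pointwise. Integration by parts along plaques gives
$$|\operatorname{Im}\langle D\beta,\beta\rangle_G|\le\kappa\|\beta\|_G^2 \tag{5}$$
for $\beta\in C_c^\infty(W_j)$ supported in a chart.

Choose real cutoffs $\varphi_n$ subordinate to the charts, with $\sum\varphi_n^2=1$. Since $\sum\varphi_n\,d\varphi_n=0$, we have $\sum\langle D(\varphi_n\beta),\varphi_n\beta\rangle_G=\langle D\beta,\beta\rangle_G$. So (5) holds on all of $C_c^\infty(W_j)$.

*Step 2: integer exponents.* By (5), a smooth compactly supported solution of $(\partial_t-iD)\beta_t=f_t$ satisfies, for $t\ge0$,
$$\|\beta_t\|\le Ce^{\kappa t}\|\beta_0\|+C\int_0^te^{\kappa(t-\tau)}\|f_\tau\|\,d\tau.$$
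Take $\alpha\in C_c^\infty$, $\alpha_t=e^{itD}\alpha$, and $\beta_t=T^jD^l\alpha_t$ with $j+l\le k$. By (4) and Lemma 1, $\|f_t\|\le C[\alpha_t]_{k,j-1}$, and $f_t=0$ when $j=0$. Induction on $j$ gives
$$[\alpha_t]_{k,j}\le C(1+t)^je^{\kappa t}\|\alpha\|_k.$$
Negative times are treated in the same way. Hence $\|e^{itD}\|_k\le C_ke^{(ak+v+1)|t|}$.

*Step 3.* For $k>s$, interpolation with $\|e^{itD}\|_0=1$ gives the exponent $as+(v+1)s/k$ on $H^s$. Take $k$ large. ∎

By density, $e^{itD}$ is strongly continuous on $H^s$. Taking Laplace transforms, $(D-z)^{-1}$ is bounded on $H^s$, uniformly for $|\operatorname{Im}z|\ge\omega>as$. For entire $\psi$ with Gaussian decay in horizontal strips, Cauchy's formula therefore gives
$$\|\psi(D)\|_s\le C\int_{\operatorname{Im}z=\pm\omega}|\psi(z)|\,|dz|. \tag{6}$$
With $\vartheta_t(\tau)=(4\pi t)^{-1/2}e^{-\tau^2/4t}$, we also have
$$e^{-tw^2}=\int_{\mathbb R}\vartheta_t(\tau)\cos(\tau w)\,d\tau\qquad(w\in\mathbb C). \tag{7}$$
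Thus $e^{-t\Delta}$, for $0\le t<\infty$, is a strongly continuous semigroup on every $H^s$.

**Lemma 3.** If $\sup_t\|e^{-t\Delta}\|_k<\infty$ for all integers $k\ge0$, then the heat flow is continuous on $[0,\infty]\times H^s$ for all $s\ge0$.

*Proof.* For $\alpha\in H^\infty$, the family $e^{-t\Delta}\alpha$ is bounded in every $H^k$ and converges to $\Pi\alpha$ in $L^2$. By interpolation, it converges in $H^s$. The operators are uniformly bounded on $H^s$, and $H^\infty$ is dense. ∎

## 4. Proof of Theorem A(1)

Work in degree $r$. Consider
$$S(\tau)=\Delta e^{-\Delta}\cos\big(\tau\sqrt{\Delta-\lambda^2}\big),$$
which is an entire function of $D$. The gap gives $\|S(\tau)\|_0\le1$.

If $w^2=z^2-\lambda^2$, then
$$(\operatorname{Im}w)^2=\tfrac12(|w^2|-\operatorname{Re}w^2)\le(\operatorname{Im}z)^2+\lambda^2.$$
Hence (6) gives $\|S(\tau)\|_k\le C_ke^{(ak+1+\lambda)|\tau|}$. Interpolating with $k$ large, we get
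$$\|S(\tau)\|_s\le Ce^{\omega|\tau|}\qquad\text{for every }\omega>as.$$
By (7), $\Delta e^{-(t+1)\Delta}=e^{-t\lambda^2}\int\vartheta_t(\tau)S(\tau)\,d\tau$. Therefore
$$\|\Delta e^{-(t+1)\Delta}\|_s\le Ce^{-(\lambda^2-\omega^2)t}.$$
Choose $as<\omega<\lambda$ and integrate from $t$ to $\infty$. This shows that $\Pi$ is bounded on $H^s$. It also gives the stated rate and the continuity at $t=\infty$.

The operator $\mathcal G=\int_0^\infty(e^{-t\Delta}-\Pi)\,dt$ is now bounded on $H^s$, and $\Delta\mathcal G=1-\Pi$. Thus $P_d=d\delta\mathcal G$ and $P_\delta=\delta d\mathcal G$. It remains to show that $P\mathcal G$ is bounded in the $H^s$ norms for $P\in\{d,\delta,d\delta,\delta d\}$.

Fix an integer $k\ge s$. For $\beta\in H^\infty$, Lemma 1 gives
$$\|P\beta\|_k\le C[\beta]_{k+2,k}\le C\big(\|\beta\|_k+\|D\beta\|_k+\|D^2\beta\|_k\big).$$
The outer inequality extends to every $\beta$ with $\beta,D\beta,D^2\beta\in H^k$. Indeed, by density and (6) it holds for $e^{-\varepsilon\Delta}\beta$, and we let $\varepsilon\to0$.

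For $\kappa>ak$, the resolvents $(D\pm i\kappa)^{-1}$ are bounded on $H^k$. Hence $P(\Delta+\kappa^2)^{-1}$ is bounded on $H^k$. It is likewise bounded on $L^2$, and so on $H^s$. Finally,
$$P\mathcal G=P(\Delta+\kappa^2)^{-1}(1-\Pi+\kappa^2\mathcal G).$$
Take $\beta=\delta\mathcal G\alpha$ and $\beta'=d\mathcal G\alpha$. ∎

## 5. Proof of Theorem A(2)

Work on functions. We show that there is $C_0$, independent of $k$, such that
$$\mathfrak h(m)^{k-q/2}\le C_ke^{C_0m}\|e^{-m\Delta}\|_k \tag{8}$$
for all integers $m\ge1$ and $k>q/2$. The hypothesis then gives $(k-q/2)a\le C_0$ for infinitely many $k$, so $a=0$.

The union of the leaves with trivial holonomy is dense [EMT]. A path lifts to nearby leaves with small changes of length and linear holonomy. It therefore suffices to bound $\|h_\gamma\|$ for a path $\gamma$ of length less than $m+1$, from $z_0$ to $z_1$, in a leaf $L$ with trivial holonomy.

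*Test functions.* For $j=0,1$, take a chart whose inner part contains $z_j$, and translate it so that $x(z_j)=0$. Let $h$ be the holonomy germ of $\gamma$ in these charts, and put $A=h'(0)$. Then $\|A\|$ is uniformly comparable to $\|h_\gamma\|$.

Fix a small $r\in(0,1)$, depending only on the bounded geometry. Let $u_j(y)\ge0$ be bump functions on the two plaques, with uniform bounds, equal to 1 on $B_L(z_j,r)$. For real $F,\Psi\in C_c^\infty(\mathbb R^q)$ and large $\nu$, define
$$f_\nu=F(\nu x)u_1(y)\ \text{ in chart 1},\qquad \psi_\nu=\Psi(\nu x)u_0(y)\ \text{ in chart 0}.$$
Write $\mu=\rho\,dx\,dy$ in chart 0, and let $\Delta_L$ be the restriction of $\Delta$ to $L$. We claim that
$$\lim_{\nu\to\infty}\nu^q\langle e^{-m\Delta}f_\nu,\psi_\nu\rangle=w\int F(Ax)\Psi(x)\,dx,\qquad w=\int (e^{-m\Delta_L}u_1)\,u_0\,\rho(0,y)\,dy. \tag{9}$$

*Proof of (9).* Since $L$ has trivial holonomy, local Reeb stability gives each relatively compact domain $\Omega\subset L$ an embedded product neighbourhood $B\times\Omega$. Choose $\Omega$ to contain $\gamma$ and both supports, and let the coordinate on $B$ be the $x$ of chart 0.

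In this neighbourhood, $\Delta$ is a smooth family of elliptic operators on $\Omega$, parametrized by $x$. The density $\rho(0,y)\,dy$ extends in this way to all of $L$. It makes $\Delta_L$ a weighted Laplacian on a complete manifold, which is essentially self-adjoint.

Fix $\tau$. For $\Omega$ large and then $\nu$ large, finite propagation speed shows that $\cos(\tau\sqrt\Delta)f_\nu$ is obtained by solving the wave equation on each $\{x\}\times\Omega$. The data $f_\nu(x/\nu,\cdot)$ converge smoothly to $F(Ax)u_1$. By continuous dependence on parameters,
$$\big(\cos(\tau\sqrt\Delta)f_\nu\big)(x/\nu,y)\longrightarrow F(Ax)\big(\cos(\tau\sqrt{\Delta_L})u_1\big)(y),$$
uniformly for bounded $x$. This proves the analogue of (9) for the cosine operators. Moreover,
$$\nu^q|\langle\cos(\tau\sqrt\Delta)f_\nu,\psi_\nu\rangle|\le\nu^q\|f_\nu\|\|\psi_\nu\|$$
is bounded independently of $\tau$ and $\nu$. Now (7) and dominated convergence give (9).

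*A lower bound for $w$.* The operator $\Delta_L$ is the Laplacian of $L$ plus a uniform vector field. The standard local lower bound for its heat kernel gives $c>0$, independent of $L$ and $z\in L$, such that
$$e^{-\Delta_L}\mathbf 1_{B_L(z,r)}\ge c\quad\text{on }B_L(z,3).$$
Divide $\gamma$ into $m$ pieces of length at most 2. Positivity of the semigroup gives $e^{-m\Delta_L}u_1\ge c^m$ on $B_L(z_0,r)$. Hence $w\ge e^{-C_0m}$, with $C_0$ depending only on the bounded geometry.

*Conclusion.* Fix a nonzero radial $F$. Choose a unit vector $e$ with $|Ae|=\|A\|$, and put
$$e'=Ae/|Ae|,\qquad\Psi_0(x)=(\partial_{e'}^kF)(Ax),\qquad\Psi=(-\partial_e)^k\Psi_0.$$
Then
$$\int F(Ax)\Psi(x)\,dx=\|A\|^k\|\Psi_0\|^2,\qquad\|\Psi_0\|=c_k|\det A|^{-1/2}\ge c_k\|A\|^{-q/2}.$$
On the other hand, $\|f_\nu\|_k\le C_k\nu^{k-q/2}$. Integrating by parts $k$ times in chart 0 gives
$$\nu^q|\langle e^{-m\Delta}f_\nu,\psi_\nu\rangle|\le C_k\nu^{q/2-k}\|e^{-m\Delta}f_\nu\|_k\|\Psi_0\|\le C_k\|e^{-m\Delta}\|_k\|\Psi_0\|.$$
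Comparison with (9) yields $w\|A\|^{k-q/2}\le C_k\|e^{-m\Delta}\|_k$. This proves (8). ∎

## 6. Proof of Theorem B

We use the commutation of a transverse derivative with $d$, which is also the key fact in [AK]. The Hilbert space estimate is in the spirit of those for perturbed Dirac operators in [AKM].

Define $T$ using the basic connection on $E$ and the transverse Levi-Civita connection of $g_N$. The matrices $\Gamma_b$ then depend only on $x$, so $Td=dT$.

Use $g_N$ for the metric on $W_j$. Its matrix is constant along plaques, so $\delta$ is the formal adjoint of $d$ on every $W_j$. Consequently $T^*\delta=\delta T^*$. Put
$$T'\alpha=-T^*(g_N\otimes\alpha).$$
Then $T'\delta=\delta T'$, and $T'$ has the same principal symbol as $T$. Thus $T'-T$ is a uniform bundle map. By the Leibniz rule,
$$T'^j=T^j+\sum_{l<j}K_{jl}T^l$$
with uniform bundle maps $K_{jl}$.

Fix $k$. For $0<\varepsilon\le1$ and $\alpha\in H^\infty$, put
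$$J\alpha=(\varepsilon^jT^j\alpha)_{j\le k},\qquad J'\alpha=(\varepsilon^jT'^j\alpha)_{j\le k},\qquad|\alpha|_\varepsilon=\|J\alpha\|.$$
There is $C_1\ge1$, independent of $\varepsilon$, such that
$$\|J'\alpha-J\alpha\|\le C_1\varepsilon|\alpha|_\varepsilon,\qquad\langle Jd\alpha,J'\beta\rangle=\langle J\alpha,J'\delta\beta\rangle. \tag{10}$$
In particular $\langle Jd\alpha,J'\delta\beta\rangle=0$, so $|\langle Jd\alpha,J\delta\beta\rangle|\le C_1\varepsilon|d\alpha|_\varepsilon|\delta\beta|_\varepsilon$. When $C_1\varepsilon\le1/2$, this gives
$$|d\alpha|_\varepsilon+|\delta\beta|_\varepsilon\le2|d\alpha+\delta\beta|_\varepsilon. \tag{11}$$

*The resolvent.* By (10),
$$\langle JD\alpha,J\alpha\rangle=2\operatorname{Re}\langle J\delta\alpha,J\alpha\rangle+\langle Jd\alpha,(J-J')\alpha\rangle+\langle J\alpha,(J'-J)\delta\alpha\rangle.$$
Together with (11), this gives
$$|\operatorname{Im}\langle JD\alpha,J\alpha\rangle|\le2C_1\varepsilon|D\alpha|_\varepsilon|\alpha|_\varepsilon.$$
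For $\beta=(D-z)\alpha$, it follows that
$$|\operatorname{Im}z|\,|\alpha|_\varepsilon\le|\beta|_\varepsilon+2C_1\varepsilon\big(|\beta|_\varepsilon+|z|\,|\alpha|_\varepsilon\big).$$
Choose $\varepsilon=|\operatorname{Im}z|/(4C_1|z|)$. Then $|\alpha|_\varepsilon\le3|\beta|_\varepsilon/|\operatorname{Im}z|$.

Apply this to $D^l\alpha$, with $k-l$ in place of $k$, for $0\le l\le k$. Lemma 1 gives
$$\|\alpha\|_k\le C|z|^k|\operatorname{Im}z|^{-k-1}\|(D-z)\alpha\|_k.$$
Here $a=0$, so $(D-z)^{-1}$ preserves $H^\infty$ by Section 3. This proves (3) for integer $s$, and interpolation gives the general case.

*The heat flow.* Write $e^{-t\Delta}$ as the Cauchy integral of $e^{-tz^2}(z-D)^{-1}$ over the two curves
$$|\operatorname{Im}z|=t^{-1/2}+|\operatorname{Re}z|/2.$$
On them, (3) gives $\|(z-D)^{-1}\|_k\le C/|z|$. The integral of $|e^{-tz^2}|\,|dz|/|z|$ is finite and, by scaling, independent of $t$. So Lemma 3 applies.

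*The projections.* Of the forms $D^ld\alpha$ and $D^l\delta\beta$, one is exact and the other is coexact. Thus (11) and Lemma 1 give $\|d\alpha\|_k\le C\|d\alpha+\delta\beta\|_k$ on $H^\infty$. By (1),
$$\|P_d(1-e^{-t\Delta})\alpha\|_k\le C\|(1-e^{-t\Delta})\alpha\|_k\le C\|\alpha\|_k.$$
Letting $t\to\infty$ shows that $P_d$ is bounded on $H^k$. So is $P_\delta=1-\Pi-P_d$. Interpolation completes the proof. ∎

## 7. Proof of Theorem C

In part (1), Lemma 3 shows that the heat flow converges in $C^\infty$. In part (3) this is assumed. In either case, let $\chi$ be the leafwise volume form and write $\Pi\chi=u\chi$, with $u$ smooth and real.

In a chart, write $\chi=\sigma\,dy$ and $\mu=\rho\,dx\,dy$. The equation $\delta(u\chi)=0$ says that $u\rho/\sigma$ is constant on plaques. Thus $u$ times the Riemannian density of $N$ is holonomy invariant. The set $Z=\{u=0\}$ is therefore compact and saturated. If $Z$ is empty, then $|u|$ gives a smooth positive invariant density.

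**Part (1).** By Theorem A(2), $a=0$. Suppose that $Z\ne\emptyset$. For large $t$, the form $\beta=\delta\int_0^te^{-\tau\Delta}\chi\,d\tau$ satisfies
$$d\beta=\chi-e^{-t\Delta}\chi=f\chi,\qquad f\ge\tfrac12\ \text{ on }Z.$$
Define a leafwise vector field $Y$ by $\iota_Y\chi=\beta$. Its flow $\phi_\tau$ preserves $Z$, and for $\tau\ge0$ it has leafwise Jacobian at least $e^{\tau/2}$ there. Its action on $N$ is linear holonomy along paths of length $O(\tau)$.

Put $n=\dim M$ and $\varepsilon=1/(2(n+q+1))$. Since $a=0$, we can fix $\tau>0$ so that the action of $\phi=\phi_\tau$ on $N$, and its inverse, have norm at most some $K'<K:=e^{\varepsilon\tau}$. The full Jacobian of $\phi$ on $Z$ then exceeds
$$e^{\tau/2}K^{-q}=K^{n+1}.$$
The same holds on the $r$-neighbourhood $Z_r$ for small $r$.

We also have $\phi(Z_r)\subset Z_{Kr}$ for small $r$. Indeed, let $z\in Z$ and $|\xi|<r$. The point $\phi(\exp_z\xi)$ is within $O(r^2)$ of $\exp_{\phi(z)}(\phi_*\xi)$. The normal component of $\phi_*\xi$ has length at most $K'r$, and the leaf through $\phi(z)$ lies in $Z$. So the distance from $\phi(\exp_z\xi)$ to $Z$ is at most $K'r+O(r^2)$.

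Hence $\mu(Z_{Kr})\ge K^{n+1}\mu(Z_r)$ for all $r\le r_0$, for some $r_0>0$. Iterating,
$$\mu(Z_{K^{-j}r_0})\le K^{-j(n+1)}\mu(M).$$
But this set contains a ball of radius $K^{-j}r_0$, whose volume is at least $cK^{-jn}$. This is a contradiction for large $j$, so $Z=\emptyset$.

**Part (2).** An invariant conformal structure and an invariant positive density determine an invariant metric. So part (1) and the uniform boundedness principle show that $(\mathrm H)$ for one metric makes $\mathcal F$ Riemannian. Theorem B then gives $(\mathrm H)$ for every metric.

**Part (3).** We first show that the union of the minimal sets is dense. Otherwise, take a nonzero smooth $f\ge0$ vanishing on this union. By uniqueness for the wave equation on each leaf and (7), $e^{-t\Delta}f$ vanishes there too, and so does $\Pi f$. The function $\Pi f$ is continuous and constant on leaves, and every leaf closure contains a minimal set. Thus $\Pi f=0$, contradicting $\int\Pi f\,d\mu=\int f\,d\mu>0$.

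In codimension one, a minimal set is either $M$, a compact leaf, or a nowhere dense exceptional set. There are finitely many exceptional minimal sets, and the union of the compact leaves is closed [HH, Chapter V]. If some leaf is not dense, it follows that all leaves are compact. Then $\mathcal F$ is a fibration over a circle, and is Riemannian.

Otherwise all leaves are dense, and there is an invariant transverse measure. Integration against it annihilates exact leafwise top forms. It therefore takes the same positive value on $\chi$, $e^{-t\Delta}\chi$ and $\Pi\chi$. Thus $Z\ne M$, and minimality gives $Z=\emptyset$. Again $\mathcal F$ is Riemannian. ∎

## 8. Proof of Theorem D

### 8.1 A non-Riemannian foliation with a gap

By Drinfeld [Dr], there is a finite set $S\subset SO(3)$ such that
$$\|f\|^2\le C\sum_{\sigma\in S}\|f\circ\sigma-f\|^2$$
for all $f\in L^2(S^2)$ of mean zero. Applying this in each variable gives the same inequality on $X=S^2\times S^2$ for the maps $(\sigma,1)$ and $(1,\sigma)$.

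Add the generator $b(x,y)=(x,R_{x_3}y)$, where $R_\theta$ is rotation by $\theta$ about a fixed axis. These maps define a volume-preserving action of a free group on $X$. Choose a closed oriented hyperbolic surface whose fundamental group surjects onto this free group. Let $\mathcal F$ be the resulting suspension foliation.

A word of length $m$ acts by $(x,y)\mapsto(\sigma x,c(x)y)$, where $\sigma,c(x)\in SO(3)$ and $|dc|\le Cm$. Hence $a=0$. The derivatives of $b^m$ are unbounded, so $\mathcal F$ is not Riemannian.

Choose a metric inducing the hyperbolic metric on the leaves, with volume locally the product of hyperbolic area and the volume of $X$. A function $f$ on $M$ is an equivariant map $F:\mathbb H^2\to L^2(X)$.

Take a ball $B\subset\mathbb H^2$ containing a fundamental domain and its translates by lifts of the generators. Let $F_B$ be the mean of $F$ over $B$. The Poincaré inequality gives $\int_B\|F-F_B\|^2\le C\|df\|^2$. By equivariance, each generator moves $F_B$ by at most $C\|df\|$. Drinfeld's inequality now gives
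$$\inf_{c\in\mathbb C}\|f-c\|\le C\|df\|.$$

So $d$ has closed $L^2$ range on functions. The leafwise Hodge star gives the same for $\delta$ on 2-forms, and hence for $d$ on 1-forms. Closed range is independent of the metric, and implies a spectral gap in every degree. Theorem A(1) now gives $(\mathrm H)$ for every metric. ∎

### 8.2 Flows in every codimension $q\ge2$

We use a nonsmooth conjugacy with a Liouville frequency, a classical device (compare [AnK]). Let $w=(1,\alpha)$ with $\alpha$ Liouville. Choose $n_j\in\mathbb Z^2$ with
$$|n_1|\ge2,\qquad|n_{j+1}|\ge2|n_j|,\qquad|n_j\cdot w|\le|n_j|^{-j}.$$
On $\mathbb T^2$, put
$$\eta(x)=\sum_j|n_j|^{-2}\cos(2\pi n_j\cdot x),\qquad c_\tau(x)=\eta(x+\tau w)-\eta(x).$$
The function $\eta$ is $C^1$ but not smooth, while $w\cdot\nabla\eta$ is smooth. For $0<\varepsilon\le1$,
$$\|c_\tau\|_{C^1}\le C,\qquad\|c_\tau\|_{C^k}\le C_k\sum_j|n_j|^{k-2}\big(|\tau||n_j|^{-j}\big)^\varepsilon\le C_{k,\varepsilon}|\tau|^\varepsilon. \tag{12}$$

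By Borel–Cantelli, we can choose $\beta\in[0,1]$ with
$$|n\cdot w+m\beta|\ge c(|n|+|m|)^{-4}\qquad(n\in\mathbb Z^2,\ m\in\mathbb Z\setminus\{0\}). \tag{13}$$
On $\mathbb T^2\times\mathbb T$, consider the smooth divergence-free field $Y=w\cdot\partial_x+(\beta+w\cdot\nabla\eta)\partial_y$. Its flow is
$$\phi_\tau(x,y)=(x+\tau w,\ y+\tau\beta+c_\tau(x)).$$
Declare $Y,\partial_{x_2},\partial_y$ orthonormal. Then $\Delta=-Y^2$ in both degrees, and $e^{-t\Delta}=\int\vartheta_t(\tau)\phi_\tau^*\,d\tau$. By (12) and the chain rule, for $t\ge1$, $k\ge1$ and $\varepsilon>0$,
$$\|e^{-t\Delta}f\|_k\le C\|f\|_k+Ct^\varepsilon\|f\|_{k-1}. \tag{14}$$

On functions independent of $y$, the flow acts by translations, so the heat operators are uniformly bounded on $H^k$.

Suppose that $f$ has mean zero in $y$. The volume-preserving $C^1$ map $(x,y)\mapsto(x,y+\eta(x))$ conjugates the linear flow with direction $(w,\beta)$ to $\phi_\tau$. So (13) and Fourier series give
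$$\|e^{-t\Delta}f\|\le Ct^{-1/8}\|f\|_1.$$
Put $\varepsilon=1/(8(k+1))$. Split $f=f'+f''$ into frequencies at most $t^\varepsilon$ and greater than $t^\varepsilon$. By (14), $\|e^{-t\Delta}f''\|_k\le C\|f\|_k$. Also,
$$\|e^{-t\Delta}f'\|_k^2\le C\|e^{-t\Delta}f'\|\,\|e^{-t\Delta}f'\|_{2k}\le Ct^{-1/8+(k+1)\varepsilon}\|f\|_k^2=C\|f\|_k^2.$$
Lemma 3 applies. In each degree, $P_d$ and $P_\delta$ are $0$ or $1-\Pi$, so $(\mathrm H)$ holds.

Suppose that the flow were Riemannian. Its return map to $\{x_1=0\}$ would be an isometry of a smooth metric, so its iterates would be bounded in $C^\infty$. The functions $c_m(0,\cdot)$, for $m\in\mathbb N$, would then be bounded in $C^\infty$. Their Cesàro means converge uniformly to a constant minus $\eta(0,\cdot)$, so $\eta(0,\cdot)$ would be smooth. The identity
$$\eta(\tau,x_2+\tau\alpha)=\eta(0,x_2)+c_\tau(0,x_2)$$
would make $\eta$ smooth, a contradiction.

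For $q>2$, take the product with $\mathbb T^{q-2}$ foliated by points. The heat operators commute with the new derivatives, so the bounds persist. The return-map argument is unchanged. ∎

### 8.3 Sharpness

On $\mathbb H^2\times\mathbb R^2$, foliated by the copies of $\mathbb H^2$, take
$$g=\frac{d\xi^2+d\eta^2}{\eta^2}+\eta^{2a}dx_1^2+\eta^{-2a}dx_2^2.$$
The metric and the foliation are left invariant on a solvable Lie group, so the geometry is bounded. The holonomy exponent is $a$. On functions, $\Delta$ is the hyperbolic Laplacian, so $\lambda=1/2$ and $\Pi=0$.

Fix nonzero bump functions $f\ge0$ on $\mathbb H^2$ and $\varphi$ on $\mathbb R^2$. The field $\eta^{-a}\partial_{x_1}$ is left invariant, so
$$\|e^{-t\Delta}(f\varphi)\|_k\ge c\,\|\eta^{-ak}e^{-t\Delta}f\|_{L^2(\mathbb H^2)}.$$
By [DM], the hyperbolic heat kernel at distance $R$ is comparable to
$$t^{-1}(1+R)(1+R+t)^{-1/2}e^{-t/4-R/2-R^2/4t}.$$
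The region $\{|\xi|\le1,\ e^{-R}\le\eta\le2e^{-R}\}$ has area $e^R$, and its points lie at distance $R+O(1)$ from $\operatorname{supp}f$. Taking $R=2akt$ gives the lower bound
$$c\,t^{-2}e^{akR-t/4-R^2/4t}=c\,t^{-2}e^{(a^2k^2-1/4)t}.\qquad∎$$
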